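\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\delta_{\rm spec}}
\newcommand{\one}{\bm 1}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Spectral supersaturation thresholds for color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with $\chi(F)=r+1$, let $Y_{n,r,q}$ be the Tur\'an graph $T_{n,r}$ with a matching of size $q$ placed in a largest part, and let $c(n,F)$ be the least number of copies of $F$ in $T_{n,r}$ plus one edge. By a theorem of Fang, Li, Lin and Ma, the condition $\lambda(G)\ge\lambda(Y_{n,r,q})$ forces $q\,c(n,F)$ copies of $F$ when $q\le\delta\sqrt n$. The best constant $\ds(F)$ was known for cliques and odd cycles, and Chen and Li conjectured that it depends only on $r$.

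In this paper, we disprove this conjecture for every $r\ge2$, and we determine $\ds(F)$ for all color-critical graphs outside two degenerate families. The answer is governed by a ratio $\rho$ of two coloring counts. Put $\alpha=1-1/r$. The threshold lies in $[\sqrt2\,\alpha,\sqrt{2\alpha}\,]$ if $\rho=0$, and it equals $\sqrt{2\alpha}$ if $0<\rho<1$. If $\rho>1$, the bound holds in a linear range of $q$. For $K_{r+2}-e$ with $r\ge3$ it holds whenever $Y_{n,r,q}$ exists, while for a certain graph with $\rho=1$ the range has order exactly $n^{2/3}$. For every color-critical $F$, we also find the asymptotically minimum number of copies forced by $\lambda(G)\ge\lambda(T_{n,r})+C$ when $1\le C=o(n)$.
\end{abstract}

\section{Introduction}

Supersaturation concerns the number of copies of a graph $F$ in a host graph that is too dense to be $F$-free. The subject began with Rademacher's theorem that $\lfloor n^2/4\rfloor+1$ edges on $n$ vertices force $\lfloor n/2\rfloor$ triangles. Lov\'asz and Simonovits \cite{LS} developed the corresponding theory for cliques.

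We call $F$ \emph{color-critical} if $\chi(F-e)<\chi(F)$ for some edge $e$. Throughout, $F$ is a fixed color-critical graph with $f$ vertices and $\chi(F)=r+1\ge3$, and $\alpha:=1-\frac1r$. For large $n$, the Tur\'an graph $T_{n,r}$ is the unique largest $F$-free graph \cite{Sim}. Let $\mathcal T_{n,r,q}$ consist of the graphs formed by adding $q$ edges to $T_{n,r}$. We write $\#F(G)$ for the number of copies of $F$ in $G$, and $c(n,F)$ for its minimum over $\mathcal T_{n,r,1}$.

\begin{theorem}[Mubayi \cite{Mub}]
There is $\delta>0$ such that, for large $n$ and $1\le q\le\delta n$, every $n$-vertex graph with $e(T_{n,r})+q$ edges has at least $q\,c(n,F)$ copies of $F$.
\end{theorem}

Pikhurko and Yilma \cite{PY} described the extremal graphs in this range, and found the minimum number of copies asymptotically for all $q=o(n^2)$.

\subsection{Spectral supersaturation problems}

Let $\lambda(G)$ denote the largest adjacency eigenvalue of $G$. Nikiforov \cite{NikSat} proved that $T_{n,r}$ also maximizes $\lambda$ among large $F$-free graphs. The counting of subgraphs above this value was started by Bollob\'as and Nikiforov \cite{BN}, and sharp results for triangles were obtained in \cite{NZ,LFP}.

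For $2q\le\lceil n/r\rceil$, let $Y_{n,r,q}$ be $T_{n,r}$ with a matching of size $q$ placed in a largest part. For $n$-vertex graphs $G$, put
\[
N(G):=\frac{\#F(G)}{c(n,F)},\qquad
N_{\min}(n,q):=\min\{N(G):\lambda(G)\ge\lambda(Y_{n,r,q})\}.
\]
Let $\ds(F)$ be the supremum of all $\delta$ such that $N_{\min}(n,q)\ge q$ for all large $n$ and all $1\le q\le\delta\sqrt n$. Fang, Li, Lin and Ma \cite{FLLM} proved that $\ds(F)>0$. Its value has been determined for two families.

\begin{theorem}[Chen--Li \cite{CL}; Wu--Lu \cite{WL} for cliques with $r\ge3$]\label{thm-known}
If $F$ is a clique or an odd cycle, then $\ds(F)=\sqrt2\,\alpha$.
\end{theorem}

For cliques with $r\ge3$, Wu and Lu \cite{WL} also found the largest spectral radius of a graph with $N(G)<q$, exactly for $q<n/r$ and up to $o(1)$ for $q=O(n)$. For general $F$, Chen and Li made the following conjecture. They suggested $K_{r+2}-e$ as a test case, and asked what happens when $\sqrt n\ll q\ll n$.

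\begin{conjecture}[Chen--Li \cite{CL}]\label{conj}
The value of $\ds(F)$ depends only on $\chi(F)$.
\end{conjecture}

\subsection{Main results}

A \emph{coloring} of $F$ is any map $V(F)\to[r]$, and its monochromatic edges are called \emph{bad}. Let $\nu_k$ be the number of colorings whose bad edges form a star $K_{1,k}$, so that $\nu_1>0$. Let $\kappa$ be the average size of the color class containing the bad edge, taken over the $\nu_1$ colorings with one bad edge. Define
\[
\rho:=(r-1)\frac{\nu_2}{\nu_1},\qquad
\tau:=(r-1)^2\frac{\nu_3}{\nu_1},\qquad
\zeta:=r\Big(\kappa-2-\frac{f-\kappa}{r-1}\Big),
\]
and $\theta:=\min\{2,\max\{0,2+\zeta\}\}$. Here $\zeta$ is a rescaling of the parameter $\zeta_F$ of \cite{PY}. We also need one function that does not depend on $F$. For $0<u\le\infty$, let
\[
g(u):=\inf\Big\{\max\Big\{\sum_iy_i,\ \frac1u\sum_iy_i^3\Big\}:\ k\ge1,\ y_1,\dots,y_k\ge0,\ \sum_iy_i^2=1\Big\},
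\]
and let $g(0):=\infty$. We have $g(u)=1$ for $u\ge1$, $g(u)=\sqrt{3-2u}$ for $\frac12\le u\le1$, and $u^{-1/2}\le g(u)<\infty$ for all $u>0$; see Section~\ref{sec-forest}. We read $\beta/0$ as $\infty$ when $\beta>0$.

Call $(n,q)$ \emph{good} if every $n$-vertex graph with $\lambda(G)\ge\lambda(Y_{n,r,q})$ and $N(G)\le q$ lies in $\mathcal T_{n,r,q}$. All members of $\mathcal T_{n,r,q}$ have $N(G)\ge q$, so a good pair satisfies $N_{\min}(n,q)\ge q$.

\begin{theorem}\label{thm-main}
Every color-critical graph $F$ satisfies $\ds(F)\ge\sqrt2\,\alpha$. More precisely,
\[
\ds(F)=\begin{cases}
\min\big\{\sqrt2\,\alpha\,g(|\zeta|/\tau),\ \sqrt{2\alpha}\,\big\}&\text{if }\rho=0\text{ and }(\zeta,\tau)\ne(0,0),\\
\sqrt{2\alpha}&\text{if }0<\rho<1,\\
\sqrt{2\alpha}\;g(\alpha\theta/\tau)&\text{if }\rho=1\text{ and }(\theta,\tau)\ne(0,0),\\
\infty&\text{if }\rho>1.
\end{cases}
\]
If $\rho=\zeta=\tau=0$, then $\ds(F)\le\sqrt{2\alpha}$. If $\rho=1$ and $\theta=\tau=0$, then $\ds(F)\ge\sqrt{2\alpha}$. For each fixed $\delta$ below the stated value or lower bound, $(n,q)$ is good for all large $n$ and $1\le q\le\delta\sqrt n$.
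\end{theorem}

Table~\ref{tab} lists some consequences. Its first two rows recover Theorem~\ref{thm-known}, and its first and fifth rows disprove Conjecture~\ref{conj} for every $r\ge2$. Moreover, every number in $[1/\sqrt2,1]$ with rational square is the threshold of some $3$-chromatic graph (Section~\ref{sec-param}).

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lcccc@{}}
\toprule
$F$&$\nu_1$&$\nu_2$&$\rho$&$\ds(F)$\\
\midrule
$K_{r+1}$&$\binom{r+1}2r!$&$0$&$0$&$\sqrt2\,\alpha$\\
$C_{2k+1}$&$2(2k+1)$&$0$&$0$&$1/\sqrt2$\\
Book $K_2\vee kK_1$, $k\ge3$&$2$&$0$&$0$&$1/\sqrt2$\\
$C_{2k+1}$ with a vertex duplicated, $k\ge2$&$2(2k-1)$&$4$&$\frac2{2k-1}$&$1$\\
$K_{r+2}-e$&$\binom r2r!$&$r\cdot r!$&$2$&$\infty$\\
Wheel $K_1\vee C_{2k+1}$, $k\ge2$&$12(2k+1)$&$12(2k+1)(k-1)$&$2k-2$&$\infty$\\
\bottomrule
\end{tabular}
\caption{The spectral threshold of some color-critical graphs.}\label{tab}
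\end{table}

Thus the order $\sqrt n$, which is optimal for cliques, is not optimal for every $F$. The next theorem gives larger ranges in all the cases where our formula equals $\infty$.

\begin{theorem}\label{thm-large}
The following hold for all sufficiently large $n$.
\begin{enumerate}[label=\rm(\alph*),itemsep=0pt]
\item If $\rho>1$, then $(n,q)$ is good for $1\le q\le\delta n$, where $\delta=\delta(F)>0$.
\item If $F=K_{r+2}-e$ and $r\ge3$, then $(n,q)$ is good whenever $Y_{n,r,q}$ is defined. If $F=K_4-e$ and $\eps>0$ is fixed, then $(n,q)$ is good for $1\le q\le(\frac14-\eps)n$.
\item If $\rho=1$, $\theta=0$ and $\tau>0$, then $(n,q)$ is good for $1\le q\le\delta n^{2/3}$, where $\delta=\delta(F)>0$. For one such $F$, we have $N_{\min}(n,q)<q$ when $n$ is even and $q=\lceil2n^{2/3}\rceil$.
\end{enumerate}
\end{theorem}

The remaining two theorems apply to all color-critical graphs, including the degenerate ones. The first answers the question about the range $\sqrt n\ll q\ll n$.

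\begin{theorem}\label{thm-beyond}
Let $1\le q=o(n)$ and $L:=q^2/(2\alpha n)$. If $\rho\ge1$, then $N_{\min}(n,q)=q+o(1)$. If $\rho<1$, and $L$ tends to a limit in $[0,\infty]$ that is not a positive integer, then
\[
N_{\min}(n,q)=q-(1-\rho)\lfloor L\rfloor+o(1+L).
\]
\end{theorem}

To go beyond $q=o(n)$, define for $\bm\xi\in[0,1]^r$
\[
p(\bm\xi):=\frac r{2\nu_1}\sum_{v\in V(F)}\sum_{\varphi}\prod_{uv\in E(F)}\xi_{\varphi(u)},\qquad
\gamma(\bm\xi):=\frac{(\xi_1+\dots+\xi_r)^2-(r-1)^2}{2(r-1)},
\]
where $\varphi$ runs over the proper $r$-colorings of $F-v$. The symmetric polynomial $p$ is a rescaling of $P_F$ from \cite{PY}. A \emph{configuration} consists of a number $y\ge0$ and finitely many vectors $\bm\xi^k\in[0,1]^r$. Its \emph{value} is $y+\sum_k\gamma(\bm\xi^k)$ and its \emph{cost} is $y+\sum_kp(\bm\xi^k)$. Let $\Psi_F(X)$ be the infimum of the costs of configurations with value at least $X$.

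\begin{theorem}\label{thm-cont}
If $0<C=o(n)$ and $G$ is an $n$-vertex graph with $\lambda(G)\ge\lambda(T_{n,r})+C$, then
\[
\#F(G)\ge(1-o(1))\,\Psi_F\Big(\frac{rC}2\Big)\,\frac nr\,c(n,F).
\]
This bound is asymptotically attained whenever $C$ is bounded away from zero.
\end{theorem}

\begin{remark}
The range $C=O(n^{-1/2})$ was treated in \cite{CL}, and cliques with $r\ge3$ and bounded $C$ in \cite{WL}. For $F=K_{r+1}$ we have $p(\bm\xi)=\prod_i\xi_i\ge\sum_i\xi_i-(r-1)$, which gives $\Psi_F(X)/X\to\frac{2r-2}{2r-1}$ as $X\to\infty$. So for $1\ll C\ll n$, the minimum number of cliques is asymptotic to $\frac{r(r-1)}{2r-1}C(n/r)^r$. The bound of \cite{BN} has the coefficient $\frac{r-1}{r+1}$ in this range.
\end{remark}

\subsection{Proof overview and organization}

All of our lower bounds start from the following stability theorem. It extends a structural theorem of \cite{FLLM} from $N(G)\le\delta n$ to $N(G)=o(n^2)$.

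\begin{theorem}[Linear stability]\label{thm-stab}
Suppose that $\lambda(G)\ge\lambda(T_{n,r})$ and $N(G)=o(n^2)$. Let $K$ be the complete $r$-partite graph on the parts of a maximum $r$-cut of $G$. Then
\[
|E(G)\triangle E(K)|+e(T_{n,r})-e(K)=O(N(G)).
\]
\end{theorem}

\paragraph{Proof overview.}
We compare the effect of each modification of $T_{n,r}$ on $\frac n2\lambda(G)$ with its effect on $N(G)$. An added edge contributes about $1$ to both. A missing edge costs about $1$ in the first quantity, and each edge lost by unbalancing the parts costs about $\alpha$. This is the bookkeeping of Chen and Li \cite{CL}, and stars were already used to beat the matching in \cite{CL,WL}.

The new point is that two added edges with a common end contribute $1/(\alpha n)$ to $\frac n2\lambda(G)$, but also $\rho/(\alpha n)$ to $N(G)$. Hence stars help when $\rho<1$ and do not help when $\rho>1$. When $\rho\in\{0,1\}$, the outcome is decided by terms of order $n^{-1/2}$, which come from three-edge stars and from the part sizes. To see these terms, we compare $\lambda(G)$ with $\lambda(Y_{n,r,q})$ through an exact equation of Zhang \cite{Zhang}, as was done for other comparisons in \cite{FLLM,WL}.

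\paragraph{Organization.}
Section~\ref{sec-prelim} contains the notation, the counting lemma and a lemma on star forests. Section~\ref{sec-spec} gives the spectral estimates. We prove Theorems~\ref{thm-stab} and~\ref{thm-cont} in Section~\ref{sec-stab}, Theorems~\ref{thm-main} and~\ref{thm-beyond} in Section~\ref{sec-sharp}, and Theorem~\ref{thm-large} in Section~\ref{sec-large}. Section~\ref{sec-concl} lists what remains open.

\section{Preliminaries}\label{sec-prelim}

Asymptotic notation refers to sequences of graphs with $n\to\infty$, and we pass to subsequences freely. Implied constants depend only on $F$ and on the constants in the hypotheses. We use the following consequence of the graph removal lemma and Nikiforov's stability theorem.

\begin{theorem}[Nikiforov \cite{NikStab}; Fang--Li--Lin--Ma \cite{FLLM}]\label{thm-weak}
If $\lambda(G)\ge(\alpha-o(1))n$ and $\#F(G)=o(n^f)$, then $G$ can be turned into $T_{n,r}$ by changing $o(n^2)$ edges.
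\end{theorem}

Given a partition $V(G)=V_1\cup\dots\cup V_r$, let $K$ be the complete $r$-partite graph on these parts. The edges of $G$ inside the parts are \emph{class-edges}, and they form a graph $H$. The edges of $K$ outside $G$ are \emph{missing}. Let $G^+:=K\cup H$, and put
\begin{gather*}
m:=n/r,\qquad n_i:=|V_i|=m+a_i,\qquad s_i:=e(H[V_i]),\qquad s:=e(H),\\
h:=|E(K)\setminus E(G)|,\qquad D:=e(T_{n,r})-e(K),\qquad M:=s+h+D.
\end{gather*}
Let $d^+(v)$ and $d^-(v)$ count the class-edges and the missing edges at $v$. Put $b(v):=d^+(v)+d^-(v)$ and $\Delta:=\max_vb(v)$. We also write
\begin{gather*}
P:=\sum_v\binom{d^+(v)}2,\qquad S:=\sum_v\binom{d^+(v)}3,\qquad x:=\frac P{\alpha n},\qquad w:=\frac1{n^2}\sum_{i<k}s_is_k,\\
z:=\frac1n\sum_is_i(n_i-\lceil m\rceil),\qquad z':=\frac1n\sum_is_i(n_i-n^\circ),\qquad \omega:=\frac{(1+\sqrt D)(1+D+x)}n,
\end{gather*}
where $n^\circ:=\lceil m\rceil$ if $\zeta\le0$ and $n^\circ:=\lfloor m\rfloor$ if $\zeta>0$. Note that $P\le s^2/2$ and $S\le sP$. When $q$ is given, we write $Y:=Y_{n,r,q}$ and $j:=q-s$.

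If $m+\bar a_i$ are the part sizes of $T_{n,r}$, then $2D=\sum_ia_i^2-\sum_i\bar a_i^2$. In particular, $a_i=O(1+\sqrt D)$. A \emph{balancing step} moves a vertex from a largest part $V_i$ to a smallest part $V_k$ when $n_i-n_k\ge2$. It increases $e(K)$ by $n_i-n_k-1\ge1$. So at most $D$ steps lead to $T_{n,r}$, and
\begin{equation}\label{eq-sizes}
\lfloor m\rfloor-D\le n_i\le\lceil m\rceil+D.
\end{equation}

\subsection{The spectral radius of a multipartite graph with added edges}

Let $A_i$ be the adjacency matrix of $H[V_i]$, and define
\[
W_i(t):=\one^T(tI-A_i)^{-1}\one,\qquad \Phi(t):=\sum_{i=1}^r\frac{W_i(t)}{1+W_i(t)}.
\]
The identity $\Phi(\lambda(G^+))=1$ is due to Zhang \cite{Zhang}; we include its short proof.

\begin{lemma}\label{lem-Phi}
If $M=o(n^2)$ and $t=(\alpha+o(1))n$, then $\lambda(G^+)-t=(1+o(1))\,n\,(\Phi(t)-1)$. Moreover, $\lambda(T_{n,r})-\lambda(K)=(2\alpha+o(1))D/n$.
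\end{lemma}

\begin{proof}
Since $\|A_i\|\le\sqrt{2s}=o(n)$, we have $\lambda:=\lambda(G^+)=(\alpha+o(1))n$. Let $\bm v$ be the Perron vector of $G^+$ with coordinate sum $1$, and let $\sigma_i$ be its sum over $V_i$. Its restriction to $V_i$ is $(1-\sigma_i)(\lambda I-A_i)^{-1}\one$. Hence $\sigma_i=(1-\sigma_i)W_i(\lambda)$, and summing over $i$ gives $\Phi(\lambda)=1$. Between $t$ and $\lambda$ we have $W_i=(1+o(1))m/t$ and $W_i'=-(1+o(1))m/t^2$, so $\Phi'=-(1+o(1))/n$. The first claim follows from the mean value theorem.

Now take $H$ empty and $t=\lambda(T_{n,r})$. Then $\Phi(t)=\sum_i\phi(n_i)$, where $\phi(y):=y/(t+y)$. For $y=m+o(n)$ we have $\phi''(y)=-(2\alpha+o(1))/n^2$. So a balancing step increases $\Phi(t)$ by $(2\alpha+o(1))/n^2$ times the increase in $e(K)$. Thus $1-\Phi(t)=(2\alpha+o(1))D/n^2$, and the first claim gives the second.
\end{proof}

\subsection{Counting copies in a multipartite graph with added edges}

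For a set $J$ of class-edges, let $c_J$ count the copies of $F$ in $G^+$ whose set of class-edges is exactly $J$. An embedding of $F$ in $G^+$ induces a coloring of $F$, whose bad edges are those sent to class-edges. So if $J$ is one edge in $V_1$, then
\[
|\Aut F|\,c_J=2\sum(n_1-2)_{f_1-2}\prod_{i\ge2}(n_i)_{f_i}.
\]
The sum is over the $\nu_1/r$ colorings with a single bad edge, of color $1$, and $f_i$ is the size of the $i$th color class. The average of $f_1$ is $\kappa$, and by symmetry every other $f_i$ has average $(f-\kappa)/(r-1)$. We expand this polynomial at $(m,\dots,m)$ and use $\sum_ia_i=0$, as in \cite[Lemma~2.2]{PY}. For an edge $J$ in $V_i$, this gives $c_J=c_0(1+\zeta a_i/n+O((1+D)/n^2))$, where $c_0$ is the value at $(m,\dots,m)$. Applying this to $T_{n,r}$ as well, we obtain
\begin{equation}\label{eq-edge}
|\Aut F|\,c(n,F)=\frac{2\nu_1}rm^{f-2}\Big(1+O\Big(\frac1n\Big)\Big),\qquad
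\frac{c_J}{c(n,F)}=1+\frac{\zeta(n_i-n^\circ)}n+O\Big(\frac{1+D}{n^2}\Big).
\end{equation}

\begin{lemma}\label{lem-count}
If $s+D=O(n)$, then
\[
N(G^+)=s+\zeta z'+\rho x+\frac{3\tau S}{(\alpha n)^2}+B+O(\omega),
\]
where $B\ge0$ is the sum of $c_J/c(n,F)$ over all $J$ other than stars with at most three edges. If $H$ is a forest, then $B=O(s^2(1+x)/n^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq-edge}, single edges contribute $s+\zeta z'+O(\omega)$. If $J$ is a star with $k\in\{2,3\}$ edges, then in the same way
\[
|\Aut F|\,c_J=k!\,\frac{\nu_k}r\,m^{f-k-1}\Big(1+O\Big(\frac{1+\sqrt D}n\Big)\Big).
\]
Since $\alpha n=(r-1)m$, the ratio $c_J/c(n,F)$ is $\rho/(\alpha n)$ for $k=2$ and $3\tau/(\alpha n)^2$ for $k=3$, with the same relative error. There are $P$ and $S$ such stars, and $S/n^2=O(x)$. This proves the formula.

If $H$ is a forest, every $J$ contributing to $B$ contains $2K_2$ or $K_{1,4}$. There are at most $s^2$ and $s^2P$ such subgraphs in $H$, and they lie in $O(n^{f-4})$ and $O(n^{f-5})$ copies of $F$ each, respectively.
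\end{proof}

\subsection{Sharp constructions by adding star forests}\label{sec-forest}

We first check the stated properties of $g$. Let $\bm y\ge0$ satisfy $\|\bm y\|_2=1$, and put $t=\|\bm y\|_1\ge1$. The Cauchy--Schwarz inequality gives $t\|\bm y\|_3^3\ge1$, so $g(u)\ge u^{-1/2}$. The vector $(1)$ shows that $g(u)\le\max\{1,1/u\}$. Also
\[
t^3-3t+2\|\bm y\|_3^3=6\sum_{i<k<l}y_iy_ky_l\ge0,
\]
with equality for vectors with two entries. As $t(3-t^2)/2$ decreases for $t\ge1$, it follows that $g(u)=\sqrt{3-2u}$ on $[\frac12,1]$.

\begin{lemma}\label{lem-forest}
Fix $\beta\ge0$ with $(\beta,\tau)\ne(0,0)$. Let $R\to\infty$ and $s=(t+o(1))R$, where $t$ is fixed.
\begin{enumerate}[label=\rm(\alph*),itemsep=0pt]
\item If a graph $H$ with $s$ edges has $P\ge(\frac12-o(1))R^2$ and $6\tau S\le\beta sR^2+o(R^3)$, then $t\ge g(\beta/\tau)$.
\item If $t>g(\beta/\tau)$, then there is $\eps>0$ with the following property. For large $R$ and every integer $P^*$ with $|P^*-R^2/2|\le\eps R^2$, some star forest with $s$ edges has $P=P^*$ and $6\tau S\le\beta sR^2-\eps R^3$.
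\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are $O(R^{1/3})$ vertices of degree at least $R^{2/3}$, so their degrees sum to at most $s+o(R)$. The other vertices contribute $o(R^2)$ to $P$. Let $\bm y$ list the large degrees divided by $R$. Then
\[
\|\bm y\|_1\le t+o(1),\qquad\|\bm y\|_2\ge1-o(1),\qquad\tau\|\bm y\|_3^3\le\beta t+o(1).
\]
These bounds remain true after we divide $\bm y$ by $\|\bm y\|_2$. If $\beta>0$, they give $g(\beta/\tau)\le t$. If $\beta=0$, they contradict $\|\bm y\|_1\|\bm y\|_3^3\ge1$.

(b) Fix $\bm y\ge0$ with $\|\bm y\|_2=1$, $\|\bm y\|_1<t$ and $\tau\|\bm y\|_3^3<\beta t$. Disjoint stars with $\lfloor y_i\sqrt{2P^*}\rfloor$ edges give $0\le P^*-P=O(R)$. One more star with $O(\sqrt R)$ edges brings this deficit down to $O(\sqrt R)$, and $O(\sqrt R)$ copies of $K_{1,2}$ remove it. So far there are $\|\bm y\|_1\sqrt{2P^*}+o(R)$ edges, and $6S=\|\bm y\|_3^3(2P^*)^{3/2}+o(R^3)$. If $\eps$ is small, we have used fewer than $s$ edges and $S$ satisfies the required bound. We finish by adding isolated edges.
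\end{proof}

\section{Spectral estimates for nearly Tur\'an graphs}\label{sec-spec}

\subsection{An estimate for a subquadratic number of changes}

Versions of the next lemma appear in \cite{CL} for $M=O(\sqrt n)$ and in \cite{WL} for $M=O(n)$.

\begin{lemma}\label{lem-first}
If $M=o(n^2)$, then
\[
\frac n2\big(\lambda(G)-\lambda(T_{n,r})\big)=s-h-\alpha D+\frac1{2\alpha n}\sum_v\big(d^+(v)-d^-(v)\big)^2+o(M).
\]
\end{lemma}

\begin{proof}
Let $\mu=\lambda(K)$, let $\bm u$ be the unit Perron vector of $K$, and let $E=A(G)-A(K)$. Then $\|E\|\le\sqrt{2M}=o(n)$. The entries of $\bm u$ on $V_i$ are proportional to $1/(\mu+n_i)$, so they all equal $(1+o(1))/\sqrt n$. Since $\sum_vb(v)^2\le2nM$, we have
\[
\frac n2\,\bm u^TE\bm u=s-h+o(M),\qquad n\|E\bm u\|^2=\sum_v\big(d^+(v)-d^-(v)\big)^2+o(nM)=O(nM).
\]
By Lemma~\ref{lem-Phi}, it suffices to prove that $\lambda(G)=\mu+\bm u^TE\bm u+\|E\bm u\|^2/\mu+o(M/n)$.

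All eigenvalues of $K$ other than $\mu$ are nonpositive. So a unit vector $a\bm u+\bm y$ with $\bm y\perp\bm u$ has Rayleigh quotient at most
\[
\mu+\bm u^TE\bm u+2\|\bm y\|\|E\bm u\|-(\mu-2\|E\|)\|\bm y\|^2\le\mu+\bm u^TE\bm u+\frac{\|E\bm u\|^2}{\mu-2\|E\|}.
\]
This gives the upper bound. For the lower bound, take $\bm y=E\bm u/\mu$, so that $\|\bm y\|=o(1)$. Then
\[
(\bm u+\bm y)^T(A(G)-\mu I)(\bm u+\bm y)=\bm u^TE\bm u+\frac{\|E\bm u\|^2}\mu+\bm y^TE\bm y+\bm y^TA(K)\bm y.
\]
The first two terms are $O(M/n)$. The last two are $o(M/n)$, because $\|\bm y\|^2=O(M/n^2)$ and $\|\bm y\|_1^2=O(M^2/n^3)$. Dividing by $\|\bm u+\bm y\|^2=1+o(1)$ finishes the proof.
\end{proof}

\subsection{Comparison with Tur\'an's graph plus a matching}

\begin{theorem}\label{thm-compare}
If $s+D=O(n)$, then
\[
\frac n2\big(\lambda(G^+)-\lambda(Y)\big)=(1+o(1))\Big(x-j-\alpha D-2z+\frac{4w}\alpha+Q+O\Big(\omega+\frac{|j|}n\Big)\Big),
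\]
where $0\le Q=O(\min\{s^2/n^2,\ x/\sqrt n\})$.
\end{theorem}

\begin{proof}
Put $t=\lambda(Y)=\alpha n+O(1)$. Fix $i$, and write $A=A_i$ and $Z=(tI-A)^{-1}$. Let $\bm e$ be the indicator vector of the $k$ non-isolated vertices of $H[V_i]$, let $\bm y=A\bm e-\bm e\ge0$, and let $P_i$ be the contribution of $V_i$ to $P$. Then $\bm y^T\bm e=2s_i-k$ and $\|\bm y\|^2=2P_i-(2s_i-k)$. From $(tI-A)\bm e=(t-1)\bm e-\bm y$ we get $Z\bm e=(\bm e+Z\bm y)/(t-1)$, and so
\[
W_i(t)=\frac{n_i-k}t+\frac k{t-1}+\frac{\bm y^T\bm e+\bm y^TZ\bm y}{(t-1)^2}.
\]
Using $tZ=I+AZ$, we obtain the exact formula $tW_i(t)=n_i+b_i$, where
\[
b_i:=\frac2{t-1}\Big(s_i+\frac{P_i}{t-1}+Q_i\Big),\qquad Q_i:=\frac{\bm y^TAZ\bm y}{2(t-1)}.
\]

Let $Q=\sum_iQ_i$. The entries of $AZ=\sum_{l\ge1}A^l/t^l$ are nonnegative, so $Q\ge0$. Since $\|A\|=O(\sqrt n)$ and $\|\bm y\|^2\le2P$, we have $Q=O(x/\sqrt n)$. Next, $\bm y^TA\bm y=O(s^2)$, because it counts walks along three edges and such a walk is determined, up to a constant factor, by its first and last edges. Also $\bm y^TA^2Z\bm y=O(P)=O(s^2)$. As $tAZ=A+A^2Z$, it follows that $Q=O(s^2/n^2)$. We also see that $b_i=2s_i/(\alpha n)+O((1+x)/n)=O(1)$.

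Put $\ell_i=a_i+b_i=O(1+\sqrt D)$. Then
\[
\frac{W_i(t)}{1+W_i(t)}=\frac{m+\ell_i}{t+m+\ell_i}=\frac m{t+m}+\frac t{(t+m)^2}\Big(\ell_i-\frac{\ell_i^2}{t+m+\ell_i}\Big).
\]
Hence $\Phi(t)=\frac n{t+m}+\frac{2t}{(t-1)(t+m)^2}\,\mathcal E(G^+)$, where
\[
\mathcal E(G^+):=\frac{t-1}2\sum_i\Big(\ell_i-\frac{\ell_i^2}{t+m+\ell_i}\Big)
=s+x+Q-\frac\alpha2\sum_i\Big(a_i+\frac{2s_i}{\alpha n}\Big)^2+O(\omega).
\]
The same computation applies to $Y$, for which $x=Q=0$ and $\Phi(t)=1$. By Lemma~\ref{lem-Phi},
\[
\frac n2\big(\lambda(G^+)-t\big)=(1+o(1))\big(\mathcal E(G^+)-\mathcal E(Y)\big).
\]
It remains to expand the squares, using $\sum_ia_i^2-\sum_i\bar a_i^2=2D$ together with
\[
\frac1n\Big(\sum_ia_is_i-(\lceil m\rceil-m)q\Big)=z+O\Big(\frac{|j|}n\Big),\qquad
\frac1{n^2}\Big(\sum_is_i^2-q^2\Big)=-2w+O\Big(\frac{|j|}n\Big).\qedhere
\]
\end{proof}

\subsection{Restoring the missing edges}

\begin{lemma}\label{lem-missing}
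If $M=O(n)$ and $\Delta=o(n)$, then $\frac n2(\lambda(G^+)-\lambda(G))\ge(1-o(1))h$ and $N(G^+)-N(G)=o(h)$.
\end{lemma}

\begin{proof}
Keep the notation of the proof of Lemma~\ref{lem-first}, and let $\bm v$ be a nonnegative unit Perron vector of $G$. Since $\mu-\|E\|\le\lambda(G)\le(\bm v^T\bm u)^2\mu+\|E\|$, we have $\|\bm v-\bm u\|=o(1)$. All degrees of $G$ are $(\alpha+o(1))n$. So the eigenvalue equation and the Cauchy--Schwarz inequality show that every entry of $\bm v$ is $(1+o(1))/\sqrt n$. Using $\bm v$ as a test vector for $G^+$ gives the first claim.

Every copy of $F$ in $G^+$ contains a class-edge. A given missing edge therefore lies in $O(\Delta n^{f-3}+sn^{f-4})=o(n^{f-2})$ such copies, which gives the second claim.
\end{proof}

\section{Stability and continuous supersaturation}\label{sec-stab}

\subsection{Proof of Theorem \ref{thm-stab}}

We separate the atypical vertices from the others, in the spirit of \cite{PY}. By Theorem~\ref{thm-weak}, a maximum $r$-cut has $s=o(n^2)$. Also $s-h-D=e(G)-e(T_{n,r})=o(n^2)$, so $M=o(n^2)$. Choose $\eps=\eps(n)\to0$ with $\eps^4n^2\ge M+n$, and let $U:=\{v:b(v)\ge\eps n\}$. Then
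\[
a_i=O(\eps^2n),\qquad |U|\le\frac{2M}{\eps n}\le2\eps^3n,\qquad |U|^2=o(M).
\]
Let $s'$ and $h'$ count the class-edges and the missing edges that avoid $U$. For $v\in U$, let $\xi^v_i$ be the proportion of the vertices of $V_i$ that are adjacent to $v$.

We first show that
\begin{equation}\label{eq-cost}
N(G)\ge s'+m\sum_{v\in U}p(\bm\xi^v)-o(M).
\end{equation}
A class-edge avoiding $U$ lies in $(1-O(\eps))c(n,F)$ copies of $F$ in $G-U$ that have no other class-edge. Indeed, \eqref{eq-edge} applies, and only $O(\eps n^{f-2}+hn^{f-4}+|U|n^{f-3})$ copies use a missing edge or a vertex of $U$. For $v\in U$, consider the embeddings that send one vertex of $F$ to $v$ and the rest of $F$ into $(G\cap K)-U$. Sorting them by that vertex and the induced coloring of the rest, we find $\frac{2\nu_1}rm^{f-1}p(\bm\xi^v)+O(\eps^2n^{f-1})$ of them. The error accounts for the part sizes, repeated vertices, $U$ and the missing edges. By \eqref{eq-edge}, they contribute $mp(\bm\xi^v)+O(\eps^2n)$ to $N(G)$. All these families are disjoint and $|U|\eps^2n=o(M)$, so \eqref{eq-cost} follows.

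Next, put $\sigma(\bm\xi):=\sum_i\xi_i-(r-1)$, so that $\gamma=\sigma+\sigma^2/(2(r-1))$. For $v\in U$ we have $d^+(v)-d^-(v)=m\sigma(\bm\xi^v)+o(b(v))$. Moreover, $\sum_{v\notin U}b(v)^2\le2\eps nM$ and $s-h=s'-h'+\sum_{v\in U}(d^+(v)-d^-(v))+o(M)$. So Lemma~\ref{lem-first} gives
\begin{equation}\label{eq-value}
\frac n2\big(\lambda(G)-\lambda(T_{n,r})\big)=s'-h'-\alpha D+m\sum_{v\in U}\gamma(\bm\xi^v)+o(M).
\end{equation}

We claim that there is $C_1=C_1(F)\ge4$ with the following property. If $\bm\xi\in[0,1]^r$ satisfies $\xi_1\le2\xi_i$ for all $i$, and $\beta:=\sum_{i\ge2}(1-\xi_i)$, then
\begin{equation}\label{eq-local}
\xi_1+\beta+4\gamma(\bm\xi)\le C_1p(\bm\xi).
\end{equation}
Here $\sigma=\xi_1-\beta\in[1-r,1]$. Thus $\gamma\le\frac32\sigma$ if $\sigma\ge0$, and $\gamma\le\frac12\sigma$ if $\sigma\le0$. In both cases the left side of \eqref{eq-local} is at most $7\xi_1-\beta$, so we may assume that $\beta<7\xi_1$. For $i\ge2$ we then have $\xi_i\ge\frac12$ if $\xi_1\le\frac1{14}$, and $\xi_i\ge\frac1{28}$ otherwise. The colorings whose only bad edge has color $1$, with either end of that edge deleted, show that $p(\bm\xi)\ge\xi_1\prod_{i\ge2}\xi_i^f$. This proves the claim.

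In a maximum cut, each vertex has no more neighbors in its own part than in any other part. So \eqref{eq-local} applies to $\bm\xi^v$ with the part of $v$ listed first, and $b(v)=(1+o(1))m(\xi_1+\beta)$. The left side of \eqref{eq-value} is nonnegative. Summing \eqref{eq-local} over $U$ therefore gives
\[
\sum_{v\in U}b(v)\le C_1m\sum_{v\in U}p(\bm\xi^v)+4(s'-h'-\alpha D)+o(M).
\]
Since $M\le s'+h'+D+\sum_{v\in U}b(v)$, inequality \eqref{eq-cost} yields $M\le(C_1+1)N(G)+o(M)$. Hence $M=O(N(G))$.\qed

\subsection{Proof of Theorem \ref{thm-cont}}

Write $X=rC/2$ and $\Psi=\Psi_F$. Increasing $y$ shows that $\Psi(X+\eta)\le\Psi(X)+\eta$ for $\eta\ge0$. By \eqref{eq-local} and symmetry, $4\gamma\le C_1p$ everywhere. So the cost of any configuration is at least $4/C_1$ times its value, and $\Psi(X)\ge4X/C_1$.

For the lower bound we may assume that $N(G)=o(n^2)$, so $M=O(N(G))$. By \eqref{eq-cost} and \eqref{eq-value}, the configuration formed by $y=s'/m$ and the vectors $\bm\xi^v$ has value at least $X-o(N(G)/m)$ and cost at most $(1+o(1))N(G)/m$. Thus $\Psi(X)\le(1+o(1))N(G)/m$, as required.

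For sharpness, suppose that $X$ has a limit in $(0,\infty]$, and fix $\eta>0$. There are a fixed configuration $(y,\bm\xi^1,\dots,\bm\xi^l)$, of value $X_0>0$ and cost $Z_0$, and an integer $k=O(X)$ such that
\[
kX_0\ge(1+\eta)X,\qquad kZ_0\le(1+O(\eta))\Psi(X).
\]
Indeed, if the limit is finite, take $k=1$ and a nearly optimal configuration for $1+2\eta$ times the limit. Otherwise take a configuration whose ratio of cost to value is within a factor $1+\eta$ of the infimum, and $k=\lceil(1+\eta)X/X_0\rceil$.

In $T_{n,r}$, choose a set $U\subseteq V_1$ of $kl$ vertices, and assign each of the $l$ vectors to $k$ of them. Replace the neighborhood of a vertex with vector $\bm\xi$ by $\lfloor\xi_i|V_i\setminus U|\rfloor$ vertices of each $V_i\setminus U$. Then add a graph $H_0$ on $V_1\setminus U$ with $\lceil kym\rceil$ edges and maximum degree $O(k)$. The resulting graph $G$ has $M=O(kn)=o(n^2)$, and $b(v)=O(k)$ outside $U$. By Lemma~\ref{lem-first},
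\[
\frac n2\big(\lambda(G)-\lambda(T_{n,r})\big)=kmX_0+o(kn)\ge mX=\frac{Cn}2.
\]
Only $O(k^2n^{f-2})$ copies of $F$ use two or more objects from $U\cup E(H_0)$. The other copies are counted as in \eqref{eq-cost}. So $N(G)\le kmZ_0+o(kn)\le(1+O(\eta))m\Psi(X)$, and we let $\eta\to0$.\qed

\section{The sharp threshold for color-critical graphs}\label{sec-sharp}

We start with three constructions, which give all the upper bounds in Theorem~\ref{thm-main}. In each of them $h=0$ and $H$ is a star forest inside one part.

\begin{example}\label{ex-star}
Fix $\eps>0$. Let $q=o(n)$, and let $j$ be an integer with $1\le j\le q^2/(2(1+2\eps)\alpha n)$. Then $N_{\min}(n,q)\le q-(1-\rho-\rho\eps+o(1))j$. In particular, $\ds(F)\le\sqrt{2\alpha}$ if $\rho<1$.
\end{example}

\begin{proof}
In a largest part of $T_{n,r}$, place a star with $\lceil\sqrt{2(1+\eps)\alpha nj}\,\rceil$ edges and a disjoint matching, with $q-j$ edges in total. This is possible because $j=o(q)$. Then $x=(1+\eps+o(1))j$ and $D=z=w=0$, so $\lambda(G)>\lambda(Y)$ by Theorem~\ref{thm-compare}. Lemma~\ref{lem-count} gives $N(G)=q-j+\rho x+o(x)$. For the last claim, take $j=1$ and let $\eps\to0$.
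\end{proof}

\begin{example}\label{ex-zero}
If $\rho=0$ and $\zeta\ne0$, then $\ds(F)\le\sqrt2\,\alpha\,g(|\zeta|/\tau)$.
\end{example}

\begin{proof}
Let $r\mid n$, $R=\alpha\sqrt{2n}$, $t>g(|\zeta|/\tau)$ and $s=q=\lfloor tR\rfloor$. Take $H$ from Lemma~\ref{lem-forest}(b) with $\beta=|\zeta|$ and $P^*=\lfloor(\frac12+\eps)R^2\rfloor$. Let $K$ have part sizes $m+1,m-1,m,\dots,m$, and place $H$ in the part with $\zeta a_i=-|\zeta|$. Then $D=1$, $z=o(1)$ and $x=(1+2\eps)\alpha+o(1)$. So $\lambda(G)>\lambda(Y)$ by Theorem~\ref{thm-compare}. By Lemma~\ref{lem-count},
\[
N(G)-q=-\frac{|\zeta|s}n+\frac{6\tau S}{nR^2}+O\Big(\frac1n\Big)\le-\frac{\eps R}n+O\Big(\frac1n\Big)<0.\qedhere
\]
\end{proof}

\begin{example}\label{ex-one}
If $\rho=1$ and $\theta>0$, then $\ds(F)\le\sqrt{2\alpha}\,g(\alpha\theta/\tau)$.
\end{example}

\begin{proof}
Let $n\equiv1\pmod r$, $R=\sqrt{2\alpha n}$, $t>g(\alpha\theta/\tau)$, $q=\lfloor tR\rfloor$ and $s=q-1$. Take $H$ from Lemma~\ref{lem-forest}(b) with $\beta=\alpha\theta$ and $P^*=\lceil\alpha n-2\alpha s+n^{1/4}\rceil$, and place it in a smallest part of $T_{n,r}$. Then
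\[
z=-\frac sn,\qquad \zeta z'=\frac{(2-\theta)s}n,\qquad x=1-\frac{2s}n+\Theta(n^{-3/4}).
\]
Thus $x-j-2z$ is positive and of order $n^{-3/4}$, while the error in Theorem~\ref{thm-compare} is $O(1/n)$. So $\lambda(G)>\lambda(Y)$. By Lemma~\ref{lem-count},
\[
N(G)-q=-\frac{\theta s}n+\frac{6\tau S}{\alpha nR^2}+O(n^{-3/4})\le-\frac{\eps R}{\alpha n}+O(n^{-3/4})<0.\qedhere
\]
\end{proof}

\subsection{Combining stability and counting}

\begin{lemma}\label{lem-key}
Let $1\le q=o(n)$, $\lambda(G)\ge\lambda(Y)$ and $N(G)\le q$. For a maximum $r$-cut of $G$, we have $M=O(q)$ and
\begin{align}
j+\alpha D+h&\le x+o(1+D+h),\label{eq-A}\\
0\ge N(G)-q&\ge\rho x-j-o(1+D+h),\label{eq-B}\\
(\rho-1)x+\alpha D+h&\le o(1+D+h).\label{eq-C}
\end{align}
If moreover $\rho\ge1$ and $G\notin\mathcal T_{n,r,q}$, then $\rho=1$, $x\ge1-o(1)$ and
\begin{equation}\label{eq-D}
\frac{3\tau S}{(\alpha n)^2}\le\frac{\theta s}n+O\Big(\frac{s^2}{n^2}\Big).
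\end{equation}
\end{lemma}

\begin{proof}
Theorem~\ref{thm-stab} gives $M=O(q)=o(n)$, so $\Delta=o(n)$ and $x=o(n)$. Hence each of $z$, $z'$, $w$, $Q$, $\omega$ and $|j|/n$ is $o(1+D)$. By Lemma~\ref{lem-missing}, $\frac n2(\lambda(G^+)-\lambda(Y))\ge(1-o(1))h$, and Theorem~\ref{thm-compare} turns this into \eqref{eq-A}. Lemmas~\ref{lem-count} and~\ref{lem-missing} give \eqref{eq-B}. Adding the two inequalities gives \eqref{eq-C}.

Suppose that $\rho\ge1$ and $G\notin\mathcal T_{n,r,q}$. By \eqref{eq-C}, the integers $D$ and $h$ vanish, so $j\ne0$. Now $\rho x-o(1)\le j\le x+o(1)$. This forces $j\ge1$, $x\ge1-o(1)$ and $\rho=1$. In this situation $w$, $Q$, $\omega$ and $j/n$ are all $O(s^2/n^2)$. So Theorem~\ref{thm-compare} and Lemma~\ref{lem-count} give
\[
j+2z\le x+O\Big(\frac{s^2}{n^2}\Big),\qquad x+\zeta z'+\frac{3\tau S}{(\alpha n)^2}\le j+O\Big(\frac{s^2}{n^2}\Big).
\]
Since $D=0$, we have $-s/n\le z\le0$. If $\zeta\le0$, then $z'=z$, and if $\zeta>0$, then $z'\ge0$. In both cases $-2z-\zeta z'\le\theta s/n$, and \eqref{eq-D} follows.
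\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

The upper bounds are Examples~\ref{ex-star}--\ref{ex-one}. For the lower bounds, consider a sequence of pairs $(n,q)$ that are not good, with $q/\sqrt n\to\delta<\infty$. So there are graphs $G\notin\mathcal T_{n,r,q}$ with $\lambda(G)\ge\lambda(Y)$ and $N(G)\le q$. We must show that $\delta$ is at least the claimed value.

Lemma~\ref{lem-key} gives $s=O(\sqrt n)$, so $x=O(1)$. By \eqref{eq-C}, also $D+h=O(1)$. Thus \eqref{eq-A} and \eqref{eq-B} read
\begin{equation}\label{eq-window}
\rho x-o(1)\le j\le x-\alpha D-h+o(1).
\end{equation}
It follows that $0\le j=O(1)$, $s=(\delta+o(1))\sqrt n$ and $x\le\delta^2/(2\alpha)+o(1)$. The nonnegative integers $j,D,h$ are not all zero, since $G\notin\mathcal T_{n,r,q}$.

\subsection*{Case 1. $\rho\ge1$}
By Lemma~\ref{lem-key}, we have $\rho=1$ and $x\ge1-o(1)$. So $\delta\ge\sqrt{2\alpha}$. With $R=\sqrt{2\alpha n}$, we have $P\ge(\frac12-o(1))R^2$, and \eqref{eq-D} becomes $6\tau S\le\alpha\theta sR^2+O(n)$. If $(\theta,\tau)\ne(0,0)$, Lemma~\ref{lem-forest}(a) gives $\delta\ge\sqrt{2\alpha}\,g(\alpha\theta/\tau)$.

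\subsection*{Case 2. $0<\rho<1$}
If $j=0$, then \eqref{eq-window} gives $x=o(1)$ and then $D=h=0$, which is impossible. So $j\ge1$. Hence $x\ge1-o(1)$ and $\delta\ge\sqrt{2\alpha}$.

\subsection*{Case 3. $\rho=0$}
We may assume that $\delta<\sqrt{2\alpha}$, so $x$ is bounded away from $1$ from below. Since $\alpha\ge\frac12$, inequality \eqref{eq-window} forces $j=h=0$, $D=1$ and $x\ge\alpha-o(1)$. In particular, $\delta\ge\sqrt2\,\alpha$. By \eqref{eq-sizes}, we have $\zeta z'\ge-|\zeta|s/n$. So Lemma~\ref{lem-count} gives
\[
0\ge N(G)-q\ge-\frac{|\zeta|s}n+\frac{3\tau S}{(\alpha n)^2}-O\Big(\frac1n\Big).
\]
With $R=\alpha\sqrt{2n}$, we obtain $P\ge(\frac12-o(1))R^2$ and $6\tau S\le|\zeta|sR^2+O(n)$. If $(\zeta,\tau)\ne(0,0)$, Lemma~\ref{lem-forest}(a) gives $\delta\ge\sqrt2\,\alpha\,g(|\zeta|/\tau)$.\qed

\subsection{Proof of Theorem \ref{thm-beyond}}

Lemma~\ref{lem-count} gives $N(Y)=q+o(1)$. This is the required upper bound if $\rho\ge1$ or $\lfloor L\rfloor=0$. Otherwise, apply Example~\ref{ex-star} with $j=\lfloor L/(1+2\eps)\rfloor$ and let $\eps\to0$.

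For the lower bounds, let $\lambda(G)\ge\lambda(Y)$. We may assume that $N(G)\le q$. If $\rho\ge1$, then \eqref{eq-A} and \eqref{eq-B} give
\[
N(G)-q\ge(\rho-1)x+\alpha D+h-o(1+D+h)\ge-o(1).
\]
Let $\rho<1$. As $s=O(q)$, we have $x=O(L)$, and \eqref{eq-C} gives $D+h=O(1+L)$. So the errors in \eqref{eq-A} and \eqref{eq-B} are $o(1+L)$. By \eqref{eq-B}, $s\le q+o(1+L)=(1+o(1))q$, whence $x\le(1+o(1))L$. By \eqref{eq-A}, the integer $j$ satisfies $j\le x+o(1+L)$, and so $j\le\lfloor L\rfloor+o(1+L)$. Therefore
\[
N(G)-q\ge-(1-\rho)j-o(1+L)\ge-(1-\rho)\lfloor L\rfloor-o(1+L).\qed
\]

\subsection{Evaluating the parameters}\label{sec-param}

Consider the triples formed by a vertex $v$, a proper $r$-coloring of $F-v$, and a color used on exactly $k$ neighbors of $v$. Their number is $\nu_k$ for $k\ge2$, and it is $2\nu_1$ for $k=1$. This gives the counts in Table~\ref{tab}. Cliques and odd cycles have $\tau=0$ and $\zeta=-r$. The book with $k\ge3$ pages has $\tau\le2$ and $\zeta=-2k$. So $g(|\zeta|/\tau)=1$ in the first three rows.

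For intermediate values, take vertices $t_0,\dots,t_l$ with $l\ge1$, and add the edge $t_0t_l$. Join each $t_{i-1}$ to $t_i$ by three new paths of length two, and attach $k$ pendant vertices to the middle vertex of one path. The graph $F-v$ is bipartite only when $v$ is some $t_i$, and it is then connected. Its bipartition splits the neighbors of $t_i$ as $1+3$ if $i\in\{0,l\}$, and as $3+3$ otherwise. Hence $\nu_1=2$, $\nu_2=0$ and $\nu_3=4l$. Also $\kappa=l+k+1$ and $f-\kappa=3l$. So
\[
u:=\frac{|\zeta|}\tau=\frac{|k-2l-1|}l
\]
can be any nonnegative rational number. For $\frac12\le u\le1$, Theorem~\ref{thm-main} gives $\ds(F)^2=\frac32-u$.

\section{Ranges of order larger than \texorpdfstring{$\sqrt n$}{sqrt n}}\label{sec-large}

We first give the example needed for Theorem~\ref{thm-large}(c).

\begin{example}\label{ex-23}
Obtain $F$ from $K_{4,5}$ by adding two adjacent vertices, which have two and three neighbors, respectively, in the class of size five. Then $\rho=\tau=1$ and $\theta=0$. Moreover, $N_{\min}(n,q)<q$ for large even $n$ and $q=\lceil2n^{2/3}\rceil$.
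\end{example}

\begin{proof}
A $2$-coloring that is not proper on $K_{4,5}$ has at least four bad edges. In the other colorings, the bad edges form $K_2$, $K_{1,2}$, $K_{1,3}$ or a graph with six edges, and each possibility occurs twice. So $r=2$, $\nu_1=\nu_2=\nu_3=2$, $\kappa=6$ and $\zeta=-2$. No coloring has bad edges forming $2K_2$.

Let $K=T_{n,2}$ and $d=\lceil n^{1/3}\rceil$. In $V_1$, place a star forest with $P=\lceil\frac n2(1-4n^{-2/3})\rceil$. We use as many copies of $K_{1,d}$ as possible, then one smaller star, then fewer than $d$ copies of $K_{1,2}$. It has $(1+o(1))n^{2/3}$ edges, and $S=(\frac16+o(1))n^{4/3}$. In $V_2$, place a matching so that $s=q-1$. Then $x=1-4n^{-2/3}+O(1/n)$, $w=(1+o(1))n^{-2/3}$ and $z=z'=0$. So $x-j+4w/\alpha=(4+o(1))n^{-2/3}$, and Theorem~\ref{thm-compare} gives $\lambda(G)>\lambda(Y)$.

Every set $J$ contributing to $B$ in Lemma~\ref{lem-count} contains $K_{1,4}$, $K_{1,2}\cup K_2$ or $3K_2$. Hence $B=O(sd^3/n^3+s^2d/n^3+s^3/n^4)=O(n^{-4/3})$, and
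\[
N(G)-q=x-1+\frac{12S}{n^2}+O\Big(\frac1n\Big)=(-2+o(1))n^{-2/3}<0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-large}(a) and (c)}

If (a) fails, there is a sequence of pairs that are not good with $q=o(n)$. This contradicts Lemma~\ref{lem-key}.

If the first claim of (c) fails, there is such a sequence with $q=o(n^{2/3})$. Lemma~\ref{lem-key} gives $s=o(n^{2/3})$, $P=\Omega(n)$ and $S=O(s^2)$. By the Cauchy--Schwarz inequality,
\[
6S=\sum_vd^+(v)(d^+(v)-1)^2-2P\ge\frac{(2P)^2}{2s}-2P=\Omega\Big(\frac{n^2}s\Big).
\]
So $s^3=\Omega(n^2)$, a contradiction. The second claim is Example~\ref{ex-23}.\qed

\subsection{Proof of Theorem \ref{thm-large}(b)}

Let $F=K_{r+2}-e$, so that $\rho=2$, $\kappa=2$ and $\zeta=-r/\alpha$. Suppose that $\lambda(G)\ge\lambda(Y)$ and $N(G)\le q$, and take a maximum $r$-cut. By Theorem~\ref{thm-stab}, $M=O(n)$.

We first show that $\Delta=o(n)$. Only the $r$ vertices of full degree in $F$ contribute to $p$, and
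\[
p(\bm\xi)=\frac1{r-1}\prod_i\xi_i\cdot\sum_i\xi_i.
\]
Recall that $\sigma=\sum_i\xi_i-(r-1)\le\prod_i\xi_i$. If $\sigma>0$, then $p\ge\sigma+\sigma^2/(r-1)>\gamma$. If $\sigma<0$, then $p\ge0>\gamma$. If $\sigma=0$, then $\gamma=0$, and $p=0$ only when $\bm\xi$ is a permutation of $(0,1,\dots,1)$. So $p\ge\gamma$, with equality only at these permutations.

By Lemma~\ref{lem-first}, $\frac n2(\lambda(Y)-\lambda(T_{n,r}))=q+o(n)$. Comparing \eqref{eq-cost} with \eqref{eq-value} now gives $\sum_{v\in U}(p(\bm\xi^v)-\gamma(\bm\xi^v))=o(1)$. By compactness, every $\bm\xi^v$ is within $o(1)$ of one of those permutations. Since the cut is maximum, the small coordinate belongs to the part of $v$. Hence $\Delta=o(n)$.

Lemma~\ref{lem-first} now gives $s\ge q-o(n)$, while Lemmas~\ref{lem-count} and~\ref{lem-missing} give $s\le q+o(n)$. So $j=o(n)$. Put $\Sigma=1+x+D+h$. Then $Q$, $\omega$ and $|j|/n$ are $o(\Sigma)$, and Theorem~\ref{thm-compare} with Lemma~\ref{lem-missing} yields
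\begin{equation}\label{eq-KA}
j+\alpha D+h+2z\le x+\frac{4w}\alpha+o(\Sigma).
\end{equation}
Two class-edges in different parts lie in $(1+o(1))m^{r-2}$ copies of $K_{r+2}$ in $G^+$ with no other class-edge. Each such clique contains at least four copies of $F$ that use both class-edges. As $c(n,F)=(1+o(1))(r-1)m^r/2$, we get $B\ge8w/\alpha$. Lemmas~\ref{lem-count} and~\ref{lem-missing} therefore give
\begin{equation}\label{eq-KB}
2x-\frac r\alpha z+\frac{8w}\alpha\le j+o(\Sigma).
\end{equation}
Adding \eqref{eq-KA} and \eqref{eq-KB}, we obtain
\begin{equation}\label{eq-KC}
x+h+\alpha D+\frac{4w}\alpha\le\frac{(r-1)^2+1}{r-1}\,z+o(\Sigma).
\end{equation}

By \eqref{eq-sizes}, $z\le sD/n\le(q/n+o(1))D$. If $r\ge3$, then $q/n\le\frac1{2r}+o(1)$ and $\frac{(r-1)^2+1}{2r(r-1)}<\alpha$. If $r=2$, then $2q/n\le\alpha-2\eps$. In both cases, the right side of \eqref{eq-KC} is at most $\alpha'D+o(\Sigma)$ for a constant $\alpha'<\alpha$. It follows that $D=h=0$ and $x=o(1)$. Then $z\le0$, so \eqref{eq-KC} gives $z=o(1)$ and $w=o(1)$. Finally, \eqref{eq-KA} and \eqref{eq-KB} give $j=0$. Thus $G\in\mathcal T_{n,r,q}$.\qed

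\section{Concluding remarks}\label{sec-concl}

We have shown that the spectral threshold depends on the colorings of $F$ with one, two or three bad edges, and that even its order of magnitude depends on $F$. The following questions remain open.

\medskip
\noindent\textbf{The two degenerate families.}
Theorem~\ref{thm-main} gives only bounds when the argument of $g$ is $0/0$, that is, when $\rho=\zeta=\tau=0$, or when $\rho=1$ and $\theta=\tau=0$. In the undecided ranges, Theorem~\ref{thm-beyond} gives $N_{\min}(n,q)=q+o(1)$. What we have not determined is the sign of the error term. Further colorings of $F$ enter at that scale, such as those whose bad edges form $K_{1,4}$ or $2K_2$.

\medskip
\noindent\textbf{The order of the threshold.}
We have found good ranges of order $n^{1/2}$, $n^{2/3}$ and $n$. For general $F$ with $\rho>1$, we do not know the best constant in Theorem~\ref{thm-large}(a).

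\begin{problem}
Let $q_F(n)$ be the largest $q$ such that $(n,1),\dots,(n,q)$ are all good. Is it true that $\liminf_{n\to\infty}\log q_F(n)/\log n\in\{\frac12,\frac23,1\}$ for every color-critical graph $F$?
\end{problem}

\noindent\textbf{Increments of order $n$.}
Theorem~\ref{thm-cont} stops at $C=o(n)$. When $C$ has order $n$, the host graph need not be close to $T_{n,r}$, and our method does not apply.

\end{document}
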